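\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathcal B}
\newcommand{\ol}{\overline}

\title[Periods of representations of $\theta_{10}$ type]
{The Gross-Prasad period for packets of $\theta_{10}$ type:
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
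\begin{document}

\begin{abstract}
Gurevich and Szpruch stated a criterion for the non-vanishing of the
$SO(4)$-period on automorphic representations of $SO(5)$ of $\theta_{10}$ type.
We determine the non-vanishing by a short argument, based on the definition of
the packets and on the classical theory of dihedral representations of $GL_2$.

The criterion turns out to need one more condition at finitely many places,
and we give an example over $\Q$ where it fails as stated.
Our argument proves it in every case in which it is true.
\end{abstract}
\maketitle

\section{Introduction}
Let $F$ be a number field with adele ring $\A$, let $E$ be a quadratic field
extension of $F$, and let $\eta$ be a character of $\A_E^\times/E^\times\A^\times$.
The representation of the Weil group of $F$ induced from $\eta$ is orthogonal.
Its tensor product with the standard representation of $SL_2(\C)$ is a
non-tempered Arthur parameter $\Psi$ with values in $Sp_4(\C)$,
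said to be of $\theta_{10}$ type.

\subsection{The packets}
Let $D\supset E$ be a quaternion algebra over $F$, possibly split.
Let $G$ be the similitude group of the hyperbolic Hermitian plane over $D$ and
let $Z$ be its center, so that $G/Z=SO(V)$ with $\dim V=5$.
The normalizer $H$ of $E^\times$ in $D^\times$ is the similitude group of a
skew-Hermitian line. We write $\lambda$ for its similitude character.
The packet $A_\Psi$ consists of the representations
$$\Pi=\otimes_v\,\theta(\tau_v),$$
where $\theta$ is the local theta lift and $\tau_v$ is an irreducible summand of
$\Ind_{E_v^\times}^{H_v}\eta_v$, unramified for almost all $v$.
For split $D$ these representations go back to Howe and Piatetski-Shapiro
\cite{HPS} and to Soudry \cite{S}. The packets for general $D$ were constructed
by Gurevich and Szpruch \cite{GS}.

\subsection{The restriction problem}
Let $K$ be a quadratic \'etale algebra that splits $D$, and put $L=E\otimes_FK$.
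The group
$$G^0=\{g\in R_{K/F}GL_2:\ \det g\in\mathbb G_m\}$$
embeds in $G$, and $G^0/Z=SO(U)$ for a hyperplane $U\subset V$ of discriminant $K$.
Let $\pi$ be an irreducible cuspidal representation of $GL_2(\A_K)$ whose central
character is trivial on $\A^\times$. As in \cite[\S15]{GS}, the cuspidal
representations of $SO(U)$ are realized as the irreducible summands $\pi^0$ of the
space of restrictions to $G^0(\A)$ of the forms in such a $\pi$. The period is
$$P(\Phi,\varphi)=\int_{Z(\A)G^0(F)\backslash G^0(\A)}\Phi(g)\ol{\varphi(g)}\,dg .$$

The main theorem of \cite{GS} (Theorems 1.4 and 17.1; we refer throughout to the
arXiv version) asserts that for automorphic $\Pi\in A_\Psi$
\begin{equation}\label{GS}
P\neq0\ \text{ on }\Pi\boxtimes\ol\pi\quad\Longleftrightarrow\quad
E\not\simeq K\ \text{ and }\ \Hom_{G^0(\A)}(\Pi,\pi)\ne0 .
\end{equation}
This is not always true. Call a place $v$ {\sl exceptional} if $E_v\simeq K_v$ and
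$\pi_v$ is the principal series $\pi(\mu_v,\mu_v)$ for a character $\mu_v$ of
$K_v^\times$. We prove the following.

\begin{Thm}\label{main}
Let $\Pi\in A_\Psi$ be embedded, in any way, in the space of automorphic forms on $G$.
Each of the following three conditions implies the other two.
\begin{enumerate}
\item $P$ is non-zero on $\Pi\boxtimes\ol\pi$.
\item $E\not\simeq K$, $\Hom_{G^0(\A)}(\Pi,\pi)\neq0$, and $\tau_v=\mu_v\circ\lambda$
at every exceptional place.
\item $E\not\simeq K$, $\pi$ is the dihedral representation $\pi(\chi)$ for a Hecke
character $\chi$ of $L$ extending $\eta$, and $\tau_v=\mu\circ\lambda$ whenever
$\chi_v=\mu\circ\Nm_{L/K}$.
\end{enumerate}
Conditions $(1)$ and $(2)$ remain equivalent if, in the period and in the
$\Hom$ space, $\pi$ is replaced by a summand $\pi^0$.
\end{Thm}

\begin{Remark}
If $D_v$ splits, the added condition in $(2)$ says that $\Pi_v$ is the member of its
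packet labelled $+$ in \cite{GS}. So it concerns only finitely many places.
It cannot be dropped: Section \ref{sec:example} gives a cuspidal counterexample to
$(\ref{GS})$. Theorem \ref{main} therefore proves $(\ref{GS})$ for every pair
$(\Pi,\pi)$ for which it is true, and decides the period for the remaining pairs.
\end{Remark}

\subsection{Comparison with earlier work}
The argument of \cite{GS} rests on Howe duality for several similitude pairs, on the
explicit determination of the local theta lifts to $G$, on a case-by-case local
restriction theorem, and on the multiplicity formulas for $H$ and $G$.
We use none of these. The irreducible representation $\Pi$ enters only through the
quotient map from the Weil representation that defines it. The period is then the
average of one pure tensor over the compact group $\A_E^\times\backslash H(\A)$.
This single formula covers split and non-split $D$, the archimedean places, and
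Galois invariant $\eta$.

We keep from \cite{GS} the see-saw pair, an instance of Kudla's method \cite{Ku1}.
Recognizing a theta lift by one Fourier coefficient is an idea of Howe \cite{Ho};
compare \cite[\S12]{GS}. The packets $A_\Psi$ are also discussed in
\cite[\S11]{GGP}, and their periods over other subgroups are computed in
\cite{Q} and \cite{IP}.

Section \ref{sec:groups} fixes the notation. The local arguments are in Section
\ref{sec:local}, and a local-global principle for characters is in Section
\ref{sec:char}. Section \ref{sec:theta} identifies $\Pi$ with a global theta lift.
Theorem \ref{main} is proved in Section \ref{sec:main}, and the counterexample
follows in Section \ref{sec:example}.

\section{The groups and the Weil representation}\label{sec:groups}
Representations are smooth. At archimedean places they are Fr\'echet of moderate
growth, and maps are continuous. After a twist that is trivial on $G^0(\A)$, we may
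assume that $\pi$ is unitary. Its inner product identifies equivariant maps into
$\pi$ with invariant sesquilinear forms. When $K$ or $K_v$ is split, statements about
$GL_2$ are applied to each factor. The character of a quadratic extension $E/F$
is denoted by $\epsilon_{E/F}$.

\subsection{The pair $(H,G)$}
Let $D_0$ be the space of pure quaternions. Write $E=F(\delta)$ with
$\delta\in D_0$, and choose $j\in D^\times$ with $j\delta=-\delta j$. Put
$$Q(x)=\bar x\delta x\in D_0,\qquad H=\{h\in D^\times:\ Q(h)=\lambda(h)\delta\}.$$
Then $H(F)=E^\times\cup E^\times j$, and likewise over each $F_v$. Hence
$\A_E^\times\backslash H(\A)=\prod_v\{1,j\}$.

Let $\nu$ be the similitude character of $G$ that equals $\det$ on $G^0$.
The Siegel parabolic subgroup of $G$ has unipotent radical $\{u(b):b\in D_0\}$.
Its Levi subgroup $M$ is generated by the isometries $m(y)$, $y\in D^\times$, and by
the elements $d(a)=\diag(1,a)$, which lie in $G^0$. Put
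$$R=\{(h,g)\in H\times G:\ \lambda(h)=\nu(g)\},\qquad H^1=\ker\lambda,\qquad G^1=\ker\nu .$$
Denote by $G_v^+$ and $G^+(\A)$ the projections of $R_v$ and $R(\A)$ to $G$.

Fix a non-trivial character $\psi$ of $\A/F$. The Weil representation $\omega$ of
$R(\A)$ on $S(D(\A))$ satisfies (\cite{Ku2}, \cite{GT})
\begin{equation}\label{weil}
\begin{aligned}
\omega(u(b))\phi(x)&=\psi(\tr bQ(x))\,\phi(x),\\
\omega(m(y))\phi(x)&=\epsilon_{E/F}(\Nm y)\,|\Nm y|\,\phi(xy),\\
\omega(h,d(\lambda(h)))\phi(x)&=|\lambda(h)|^{-1}\phi(h^{-1}x).
\end{aligned}
\end{equation}
The functional $\vartheta(\phi)=\sum_{x\in D}\phi(x)$ is $R(F)$-invariant.
(In \cite{GS}, $h$ is paired with $\nu(g)^{-1}g$ instead of $g$. This makes no
difference, since $Z$ acts trivially on $\Pi$ and $\pi$.)

The representation $\tau_v$ is self-dual. So $\Pi_v=\theta(\tau_v)$ is by definition
the maximal semisimple quotient of
$$\Theta(\tau_v)=\ind_{G_v^+}^{G_v}(\omega_v\otimes\tau_v)_{H^1_v}.$$
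This gives a non-zero $R_v$-map $p_v:\omega_v\otimes\tau_v\to\Pi_v$.
For almost all $v$ it is non-zero on the product of the unramified vectors
\cite[Ch.~5]{MVW}. With $\tau=\otimes\tau_v$ we obtain a non-zero $R(\A)$-map
$$p:\omega\otimes\tau\longrightarrow\Pi .$$
We shall also use the following standard fact on compact orthogonal groups.

\begin{Prop}[{\cite[Ch.~3, IV.4]{MVW}}]\label{compact}
Let $v\nmid2$ be a finite place at which $D_v$ splits and $E_v$ is a field, so that
$H_v^1=O(E_v)$ and $G^1_v=Sp_4(F_v)$. Every non-zero $H^1_v$-isotypic component of
$\omega_v$ is irreducible under $H_v^1\times G_v^1$.
\end{Prop}

\subsection{The pair $(H_K,GL_2)$}
Embed $K$ in $D$ and let it act by right multiplication. Then
$D\otimes K=\End_K(D)$. The Hermitian plane is $D\otimes_KK^2$, with $K^2$ the
symplectic plane, and this is how $G^0$ sits in $G$. By Morita equivalence $D$ carries
a quadratic form over $K$, which $H$ scales by $\lambda$. As $E^\times\subset H$,
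this quadratic space is isomorphic to $(L,c\Nm_{L/K})$ for some $c\in K^\times$.
We identify the two and put $\psi_K(z)=\psi(\tr_{K/F}cz)$.

Let $\Gamma=\Aut(L/K)$, let $\Gamma_v=\Aut(L_v/K_v)$, and let $\sigma\in\Gamma$ be
the conjugation of $E$. The similitude group of $L$ is $H_K=L^\times\rtimes\Gamma$.
It contains $H$, with $j\in L^\times\sigma$, and we extend $\lambda$ to it.
The Weil representation of
$\{(h,g)\in H_K\times GL_2:\lambda(h)=\det g\}$ on $S(\A_L)$ satisfies
\begin{equation}\label{weilK}
\begin{aligned}
\omega\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)\phi(x)
&=\psi_K(b\Nm x)\,\phi(x),\\
\omega(\diag(a,a^{-1}))\phi(x)&=\epsilon_{L/K}(a)\,|a|_K\,\phi(ax),\\
\omega(h,d(\lambda(h)))\phi(x)&=|\lambda(h)|_K^{-1/2}\phi(h^{-1}x).
\end{aligned}
\end{equation}
The two Weil representations agree on $R^0=R\cap(H\times G^0)$. Indeed, they use the
same Schr\"odinger model, the splitting over the perfect group $SL_2(K_v)$ is unique,
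and the last lines of (\ref{weil}) and (\ref{weilK}) coincide on $H$.

The group $\Gamma$, or $\Gamma_v$, has order four when $K$, or $K_v$, is split.
Both locally and globally,
\begin{equation}\label{conj}
\text{a conjugate of a character $\xi$ of $L$ that agrees with $\xi$ on $E$
is $\xi$ or $\xi^\sigma$.}
\end{equation}
For if $(\xi_1,\xi_2^\sigma)$ agrees with $(\xi_1,\xi_2)$ on $E$, then
$\xi_2^\sigma=\xi_2$, and similarly for $(\xi_1^\sigma,\xi_2)$.

\section{The local restriction problem}\label{sec:local}

\subsection{Dihedral representations}
Let $w$ be any place of $K$ and put $k=K_w$. For a quasi-character $\xi$ of
$L_w^\times$ and $\phi\in S(L_w)$ define
$$W^\xi_\phi(g)=\int_{\Nm t=\det g}\xi(t)\,(\omega(t,g)\phi)(1)\,dt,\qquad g\in GL_2(k).$$
Let $\pi(\xi)$ be the representation generated by the right translates of these
Whittaker functions. We recall from \cite[\S1, \S\S3--6]{JL} that $\pi(\xi)$ is the
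irreducible dihedral representation attached to $\xi$ if $L_w$ is a field.
If $L_w=k\times k$, it is the principal series induced from the two components of
$\xi$, in a suitable order. In both cases
$\pi(\xi)\simeq\pi(\xi)\otimes\epsilon_{L/K}$, and an irreducible $\pi(\xi)$
determines $\{\xi,\xi^\sigma\}$.

Consider the space
$$\B_w=\Hom_{SL_2(k)}(\omega_w,\pi_w).$$
The group $H_K(k)$ acts on it by $hB=\pi_w(g)\circ B\circ\omega(h,g)^{-1}$,
where $\det g=\lambda(h)$.

\begin{Lem}\label{B}
\begin{enumerate}
\item $L_w^\times$ has a $\xi$-eigenvector in $\B_w$ if and only if
$\pi_w\simeq\pi(\xi)$. The eigenspace is then a line $\C b_\xi$.
If $\xi=\mu\circ\Nm$, then $H_K(k)$ acts on this line by $\mu\circ\lambda$.
\item $\B_w$ is finite dimensional. If $\pi_w\simeq\pi(\xi)$ with $\xi$ unitary,
then $\dim\B_w\le2$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Realize $\pi_w$ in its Whittaker model, and let $B$ be a $\xi$-eigenvector.
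By the first line of (\ref{weilK}), the functional $\phi\mapsto(B\phi)(d(a))$ is a
distribution on the conic $\Nm x=a^{-1}$. It is zero if $a$ is not a norm.
For $a=1$ the conic is the norm one group $L_w^1$, and the distribution is
equivariant under this group. So it is a constant multiple of $W^\xi_\phi(1)$.
By equivariance, $B\phi$ is the same multiple of $W_\phi^\xi$.
Conversely, $\phi\mapsto W^\xi_\phi$ is a $\xi$-eigenvector when
$\pi_w\simeq\pi(\xi)$. If $\xi=\xi^\sigma$, the substitution $t\mapsto t^\sigma$
shows that $\sigma$ fixes it.

(2) The group $k^\times$ acts on $\B_w$ by scalars. If $L_w$ is a field, then
$L_w^\times/k^\times$ is compact. Fourier expansion on this group shows that $\B_w$
is the sum of its eigenlines, and there are at most two of them.

Let $L_w=k\times k$. A partial Fourier transform turns $\omega_w$ into the linear
action of $SL_2(k)$ on $S(k^2)$, with $L_w^1$ acting by unitary dilations.
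Distributions supported at the origin generate finite dimensional representations,
so $B$ is determined by its restriction to $k^2-\{0\}=N\backslash SL_2(k)$, where
$N$ is the upper unipotent group. By Frobenius reciprocity, $\B_w$ embeds in the
space of $N$-invariant functionals on $\ol\pi_w$. This space is dual to a Jacquet
module, hence finite dimensional.

For unitary $\xi$, these functionals are distributions on $\mathbb P^1(k)$.
The open Bruhat cell contributes at most one dimension. The closed point contributes
the delta function and, for archimedean $k$, its derivatives. The derivatives have
non-unitary exponents for $L_w^1$, so by (1) they do not occur in $\B_w$.
\end{proof}

\subsection{The local see-saw}
For a place $v$ of $F$ put
$\B_v=\otimes_{w|v}\B_w=\Hom_{SL_2(K_v)}(\omega_v,\pi_v)$.
Composition with $p_v$ gives a map
\begin{equation}\label{seesaw}
\Hom_{G_v^0}(\Pi_v,\pi_v)\hookrightarrow\Hom_{H_v}(\tau_v,\B_v).
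\end{equation}
It is injective. Indeed, the image of $p_v$ is $G_v^+$-stable and
$G_v=G_v^0G_v^+$, so this image generates $\Pi_v$ under $G^0_v$.

\begin{Prop}\label{local}
Assume that $\Hom_{G^0_v}(\Pi_v,\pi_v)\neq0$.
\begin{enumerate}
\item $\pi_v\simeq\pi(\xi)$ for a quasi-character $\xi$ of $L_v^\times$
extending $\eta_v$.
\item If $\xi=\mu\circ\Nm$ and $E_v\not\simeq K_v$, then $\tau_v=\mu\circ\lambda$.
\item Let $\pi_v=\oplus\pi_i$ be a decomposition into irreducible representations of
$G^0_v$. If $\xi$ is unitary, then $\Hom_{G_v^0}(\Pi_v,\pi_i)\ne0$ for only one $i$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\B_v[\eta]$ be the $\eta_v$-eigenspace of $E_v^\times$. It is finite dimensional,
stable under $L_v^\times$, and non-zero by (\ref{seesaw}). So it contains an
eigenvector of $L_v^\times$, and Lemma \ref{B} gives (1).

(2) If $E_v\not\simeq K_v$, then $L_v^\times/E_v^\times K_v^\times$ is compact.
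Indeed, $L_v^\times/K_v^\times$ is compact when $E_v$ is a field, and
$L_v^\times/E_v^\times$ is compact when $E_v$ is split. As $E_v^\times K_v^\times$
acts on $\B_v[\eta]$ by scalars, this space is spanned by eigenvectors of
$L_v^\times$. Hence $\B_v[\eta]=\C b_\xi$, and $H_v$ acts on it by $\mu\circ\lambda$.
By (\ref{seesaw}) this character is $\tau_v$.

(3) Write accordingly $\B_v=\oplus\B_i$. Each $\B_i$ is stable under $H_v$ and under
$L'=K_v^\times E_v^\times L_v^1$. We must show that only one of them contains
$\tau_v$. By (\ref{conj}), the only possible eigenlines of $L_v^\times$ in
$\B_v[\eta]$ are $\C b_\xi$ and $\C b_{\xi^\sigma}$.

Suppose that there is just one. Since $L'$ has finite index in $L_v^\times$, its
eigenvectors are sums of eigenvectors of $L_v^\times$. So $L'$ also has just one
eigenline in $\B_v[\eta]$, and only one $\B_i$ meets $\B_v[\eta]$.

Otherwise $\xi\neq\xi^\sigma$ and $\eta_v=\eta_v^\sigma$. Then
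$\xi_w\ne\xi_w^\sigma$ for every $w|v$, because for split $K_v$ the product of the two
components of $\xi$ is $\eta_v$. By Lemma \ref{B}(2), $\B_v$ is spanned by
eigenvectors. Thus $\B_v[\eta]=\C b_\xi\oplus\C b_{\xi^\sigma}\simeq
\Ind_{E_v^\times}^{H_v}\eta_v$, which contains $\tau_v$ once.
\end{proof}

\section{Matching of Hecke characters}\label{sec:char}
By Hecke's theorem on $L(s,\rho)$ at $s=1$, the Dirichlet mean over the primes of a
unitary Hecke character $\rho$ is $1$ if $\rho$ is trivial and $0$ otherwise.
Consequently, two finite sums of such characters that agree on a set of primes of
density one have the same terms. We write $[\rho]=\rho+\rho^{-1}$.

\begin{Lem}\label{mean}
Let $\rho,\alpha,\beta$ be unitary Hecke characters of a number field. Assume that
$\rho(\mathfrak p)\in\{\alpha(\mathfrak p)^{\pm1},\beta(\mathfrak p)^{\pm1}\}$ for a
set of primes $\mathfrak p$ of density one. Then
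$\rho\in\{\alpha^{\pm1},\beta^{\pm1}\}$.
\end{Lem}

\begin{proof}
At these primes $([\rho]-[\alpha])([\rho]-[\beta])=0$, that is,
$$[\rho]^2+[\alpha][\beta]=[\rho][\alpha]+[\rho][\beta].$$
The trivial character is a term on the left, so it is a term on the right.
\end{proof}

\begin{Lem}\label{match}
Let $E\not\simeq K$, and let $\chi$ be a unitary Hecke character of $L$, trivial on
$\A^\times$. If for every $v$ some $\Gamma_v$-conjugate of $\chi_v$ extends $\eta_v$,
then some $\Gamma$-conjugate of $\chi$ extends $\eta$.
\end{Lem}

\begin{proof}
If $K$ is split and $\chi=(\chi_1,\chi_2)$, apply Lemma \ref{mean} to $\eta$,
$\chi_1\chi_2$ and $\chi_1\chi_2^\sigma$.

Let $K$ be a field. Let $\kappa$ generate $\Aut(L/E)$, put
$\epsilon=\epsilon_{L/E}$, and let $\alpha$ be the restriction of $\chi$ to
$\A_E^\times$. Then $\alpha^\sigma=\alpha^{-1}$, and we must show that
$\eta=\alpha^{\pm1}$. If $v$ splits in $E$ but not in $K$, then
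$\Gamma_v=\{1,\sigma\}$ and $\eta_v=\alpha_v^{\pm1}$. Hence
$([\eta]-[\alpha])(1-\epsilon)=0$ on a set of primes of $E$ of density one, or
$$[\eta]+\epsilon[\alpha]=[\alpha]+\epsilon[\eta].$$
So either $\eta=\alpha^{\pm1}$ or $\eta^2=\epsilon$. Assume the latter.

Put $\rho=\eta\circ\Nm_{L/E}$. Let $\mathfrak P$ be a prime of $L$ that is totally
split over $F$ and lies over a place where $\chi$ is unramified. By hypothesis,
$\rho(\mathfrak P)$ is the product of one of
$\chi(\mathfrak P),\chi(\sigma\mathfrak P)$ and one of
$\chi(\kappa\mathfrak P),\chi(\sigma\kappa\mathfrak P)$. The product of all four
numbers is $1$. By Lemma \ref{mean}, $\rho$ equals $(\chi\chi^\kappa)^{\pm1}$ or
$(\chi\chi^{\sigma\kappa})^{\pm1}$. On $\A_E^\times$ we have $\rho=\eta^2\neq1$ but
$\chi\chi^{\sigma\kappa}=\alpha\alpha^\sigma=1$. Therefore
$\rho=(\chi\chi^\kappa)^{\pm1}=\alpha^{\pm1}\circ\Nm_{L/E}$.
So $\alpha^{\pm1}$ equals $\eta$ or $\epsilon\eta=\eta^{-1}$.
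\end{proof}

\section{The global theta correspondence}\label{sec:theta}
Let $f$ be a smooth function on the compact space $Z(\A)H(F)\backslash H(\A)$. Put
$$\theta^+(\phi,f)(g)=\int_{H^1(F)\backslash H^1(\A)}
\vartheta(\omega(h_1h,g)\phi)\,f(h_1h)\,dh_1,\qquad (h,g)\in R(\A),$$
and extend this function by zero outside $G^+(\A)$. The sum
$$\theta(\phi,f)(g)=\sum_{a\in F^\times/\lambda(H(F))}\theta^+(\phi,f)(d(a)g)$$
is left $G(F)$-invariant. By Hasse's norm theorem, the number of its non-zero terms
is bounded.

\begin{Prop}\label{lift}
There is a non-zero $H(F)$-invariant functional $e$ on $\tau$ such that
$$p(\phi\otimes f)=\theta(\phi,f),$$
where $f\in\tau$ is regarded as the function $f(h)=e(\tau(h)f)$.
\end{Prop}

\begin{proof}
For $T\in D_0$ denote by $\Phi_T$ the Fourier coefficient of a function $\Phi$ with
respect to $u(b)\mapsto\psi(\tr bT)$. For an $R(\A)$-map $q$ from
$\omega\otimes\tau$ to the smooth functions on $G(F)\backslash G(\A)$, put
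$$c_q(\phi,f)=q(\phi\otimes f)_\delta(1).$$
We claim that $c_q=0$ implies $q=0$.

Let $T$ be invertible and $a\in\A^\times$. By (\ref{weil}), the functional
$\phi\mapsto q(\phi\otimes f)_T(d(a))$ is a distribution on the adelic points of the
smooth fiber $Q^{-1}(T/a)$. If there are such points, then $\Nm T/\Nm\delta$ is a
square at every place, hence in $F$. By the Skolem-Noether theorem, $T$ then lies in
the $M(F)$-orbit of $\delta$. For $T=\delta$ the fiber is empty unless
$d(a)\in G^+(\A)$, and on $G^+(\A)$ the coefficient is determined by $c_q$ through
equivariance. So if $c_q=0$, all coefficients with invertible $T$ vanish identically.

Now take a place $v$ as in Proposition \ref{compact}, and let $\phi_v$ be supported
in $D_v^\times$. If $g_v=1$, the coefficients at $g$ with singular $T$ vanish as well,
since $Q$ takes invertible values on $D_v^\times$. Thus $q(\phi\otimes f)$ vanishes on
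$G(F)\{g:g_v=1\}$, which is dense by weak approximation. But $S(D_v^\times)$ meets
every non-zero $H^1_v$-isotypic component of $\omega_v$, as one sees by restricting a
function to a level set of $|\Nm x|$. By Proposition \ref{compact} it generates
$\omega_v$. This proves the claim.

The fiber $Q^{-1}(\delta)$ is $H^1$, and $c_p$ is $H^1(\A)$-invariant. Hence
\begin{equation}\label{coef}
c_p(\phi,f)=\int_{H^1(\A)}\phi(h^{-1})\,e(\tau(h)f)\,dh
\end{equation}
for a unique functional $e$ on $\tau$, and $e\neq0$ by the claim.
Let $\gamma\in H(F)$ and $g_\gamma=m(\gamma)d(\lambda(\gamma))\in M(F)$.
Then $\omega(\gamma,g_\gamma)\phi(x)=\phi(\gamma^{-1}x\gamma)$, and $g_\gamma$ fixes
the character attached to $\delta$. So $c_p$ is invariant under $(\gamma,g_\gamma)$.
By uniqueness, $e\circ\tau(\gamma)=e$.

It remains to compute $c_\theta$. The term of $\theta(\phi,f)$ indexed by $a$
involves only the rational points of $Q^{-1}(a\delta)$, and these exist only for
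$a\in\lambda(H(F))$. For $a=1$ the sum over $H^1(F)$ unfolds to (\ref{coef}).
Hence $c_{p-\theta}=0$ and $p=\theta$.
\end{proof}

\section{The main global theorem}\label{sec:main}
We need the global theory of dihedral forms, in the following form.

\begin{Prop}[{\cite[\S6]{LL}, \cite[\S12]{JL}, \cite{ST}}]\label{dihedral}
Let $E\not\simeq K$ and $\pi\simeq\pi\otimes\epsilon_{L/K}$. Then
$\pi=\pi(\chi):=\otimes\pi(\chi_w)$ for a unitary Hecke character $\chi$ of $L$, and
such characters form one free $\Gamma$-orbit. The theta series
$$\theta_\chi(\phi)(g)=\int_{L^1\backslash L^1(\A_K)}
\vartheta(\omega(t_1t,g)\phi)\,\chi(t_1t)\,dt_1,\qquad \Nm t=\det g,$$
are not all zero, and they extend to forms in $\pi$.
\end{Prop}

The central character of $\pi(\chi)$ is $\epsilon_{L/K}\chi|_{\A_K^\times}$.
Hence such a $\chi$ is trivial on $\A^\times$.

\subsection{The see-saw identity}
Define an $SL_2(\A_K)$-map $I:\omega\to\pi$ by
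$$\langle I\phi,\varphi\rangle=\int_{SL_2(K)\backslash SL_2(\A_K)}
\vartheta(\omega(g)\phi)\,\ol{\varphi(g)}\,dg .$$
The group $H_K(\A_K)$ acts on such maps as in Section \ref{sec:local}, and $H_K(K)$
fixes $I$. With suitable measures, Proposition \ref{lift} gives
\begin{equation}\label{period}
P(p(\phi\otimes f),\varphi)=\int_{Z(\A)H(F)\backslash H(\A)}
\langle(h^{-1}I)\phi,\varphi\rangle\,f(h)\,dh .
\end{equation}
Indeed, the sum over $a$ unfolds because $d(a)\in G^0(F)$. Both sides then equal the
integral of $\vartheta(\omega(h,g)\phi)f(h)\ol{\varphi(g)}$ over
$Z(\A)R^0(F)\backslash R^0(\A)$, which converges absolutely since $\varphi$ is
cuspidal. The image of $p$ generates $\Pi$ under $G^0(\A)$. So $P$ is non-zero on
$\Pi\boxtimes\ol\pi$ exactly when (\ref{period}) is not identically zero.

\subsection{Proof of Theorem \ref{main}}
{\sl $(1)\Leftrightarrow(3)$.} Let first $E\simeq K$, so that $L=K\times K$.
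Poisson summation in one variable gives
$$\vartheta(\omega(g)\phi)=\hat\phi(0)+
\sum_{\gamma\in N(K)\backslash SL_2(K)}\hat\phi((0,1)\gamma g),$$
where $\hat\phi$ is the partial Fourier transform. Both terms are orthogonal to cusp
forms. Hence $I=0$ and the period vanishes.

Let $E\not\simeq K$. Then $\A_K^\times L^\times\backslash\A_L^\times$ is compact, and
Fourier expansion gives $I=\sum_\xi I_\xi$, where $I_\xi$ transforms under the Hecke
character $\xi$. If $I_\xi\ne0$, then $\pi\simeq\pi(\xi)$ by Lemma \ref{B}.
The converse holds by Proposition \ref{dihedral}, because
$\langle I_\xi\phi,\varphi\rangle$ is the Petersson product of $\theta_\xi(\phi)$ and
$\varphi$ over the subgroup on which the former is defined.

Since $jI=I$, we have $jI_\xi=I_{\xi^\sigma}$. So (\ref{period}) unfolds to
$$\sum_{\xi\bmod\sigma}\ \int_{\A_E^\times\backslash H(\A)}
\langle(h^{-1}I_\xi)\phi,\varphi\rangle\,e_\xi(\tau(h)f)\,dh,\qquad
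e_\xi(f)=\int_{\A^\times E^\times\backslash\A_E^\times}f(t)\xi(t)^{-1}dt .$$
A character occurring in the Fourier expansion of $e$ along $\A_E^\times$ equals
$\eta_v^{\pm1}$ at each place. By Lemma \ref{mean} it is $\eta^{\pm1}$, and both occur
since $e$ is non-zero and $j$-invariant. Hence the period vanishes unless
$\pi=\pi(\chi)$ for some $\chi$ extending $\eta$. In that case, by (\ref{conj}), only
the term $\xi=\chi$ remains.

This term is the average of the non-zero form $I_\chi\otimes e_\chi$ over
$\prod_v\{1,j\}$. The local eigenspaces are lines, so
$I_\chi\otimes e_\chi=\otimes_v(b_v\otimes e_v)$. Here $b_v=b_{\chi_v}$, and $e_v$ is
an $\eta_v$-eigenfunctional on $\tau_v$. We obtain
\begin{equation}\label{product}
P\circ p=\bigotimes_v\ \tfrac12\,(b_v\otimes e_v+jb_v\otimes je_v).
\end{equation}
Almost all factors equal $1$ on the unramified vectors, which are fixed by $j$.
So the period is non-zero if and only if every factor is non-zero.

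If $\chi_v\neq\chi_v^\sigma$, then $b_v$ and $jb_v$ are linearly independent, and the
factor is non-zero. Otherwise $\chi_v=\mu\circ\Nm$, and $H_v$ acts on $b_v$ by
$\mu\circ\lambda$. In this case $\tau_v$ and $\mu\circ\lambda$ are two characters
extending $\eta_v$, and the factor is non-zero exactly when they are equal.

\medskip
{\sl $(3)\Rightarrow(2)$.} By $(1)$, the period is a non-zero element of the
$\Hom$ space. At an exceptional place $\chi_v=\mu_v\circ\Nm$, so
$\tau_v=\mu_v\circ\lambda$.

\medskip
{\sl $(2)\Rightarrow(3)$.} All the local $\Hom$ spaces are non-zero. By Proposition
\ref{local}(1), $\pi_v\simeq\pi(\xi_v)$ with $\xi_v$ extending $\eta_v$, for every
$v$. Hence $\pi\simeq\pi\otimes\epsilon_{L/K}$, so $\pi=\pi(\chi)$, and $\xi_v$ is
$\Gamma_v$-conjugate to $\chi_v$. By Lemma \ref{match} we may choose $\chi$ extending
$\eta$. Let $\chi_v=\mu\circ\Nm$. If $E_v\not\simeq K_v$, then
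$\tau_v=\mu\circ\lambda$ by Proposition \ref{local}(2). If $E_v\simeq K_v$, then $v$
is exceptional, and the equality is part of $(2)$.

\medskip
{\sl The summands $\pi^0$.} The representation $\pi$ is semisimple under $G^0(\A)$,
so $\pi^0$ is the image of an irreducible summand of $\pi$. If $(1)$ holds for
$\pi^0$, then $\Hom_{G^0(\A)}(\Pi,\pi^0)\neq0$ and $(1)$ holds for $\pi$. This gives
$(2)$ for $\pi^0$. Conversely, $(2)$ for $\pi^0$ implies $(2)$ for $\pi$. So the
period is non-zero on some irreducible summand of $\pi$. By Proposition
\ref{local}(3), only one summand receives a non-zero map from $\Pi$, and this must be
the one with image $\pi^0$. \qed

\section{The exceptional places}\label{sec:example}

\subsection{A local functional}
For split $D_v$ and $\eta_v=1$, the two choices of $\tau_v$ are the trivial character
and the character $\sgn$ with kernel $E_v^\times$.

\begin{Prop}\label{extra}
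Let $v$ be as in Proposition \ref{compact}, and let $K_v\simeq E_v$. Then
$$\Hom_{G_v^0}(\theta(\sgn),\pi(1,1))\neq0 .$$
\end{Prop}

\begin{proof}
Let $\omega^-$ be the $\sgn$-isotypic component of $\omega_v$ under $H_v^1$.
The group $G_v^+$ acts on it by $g\mapsto\sgn(h)\omega(h,g)$. By Proposition
\ref{compact}, $\Theta(\sgn)=\ind_{G_v^+}^{G_v}\omega^-$ is semisimple, so it equals
$\theta(\sgn)$. Its restriction to $G^0_v$ is induced from
$G^{0,+}_v=G^0_v\cap G_v^+$. It is therefore enough to find a non-zero
$G_v^{0,+}$-map $\omega^-\to\pi(1,1)$.

We have $L_v=K_v\times K_v$ with $\Nm(x,y)=xy$. A function $\phi\in\omega^-$ vanishes
at the origin, hence near it. So the integral
$$\ell(\phi)=\int_{K_v^\times}\phi(t,0)\,d^\times t$$
converges. An element $j_0\in H_v^1-E_v^1$ interchanges the two axes. Let $\phi_0$ be
the characteristic function of an $E_v^1$-stable compact open neighborhood of $(1,0)$
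that misses the second axis. Then $\phi_0-\omega(j_0)\phi_0$ lies in $\omega^-$, and
$\ell$ is positive on it.

By (\ref{weilK}), $\ell$ is $N$-invariant. It is multiplied by $|a|_K$ under
$\diag(a,a^{-1})$, and by $|a|_K^{-1/2}$ under $d(a)$ for $a\in\Nm E_v^\times$.
So the upper triangular subgroup of $G_v^{0,+}$ acts on $\ell$ by the square root of
the modulus character of the Borel subgroup of $GL_2(K_v)$. As $G_v^{0,+}$ is
transitive on $\mathbb P^1(K_v)$, Frobenius reciprocity gives the required map.
\end{proof}

\begin{Remark}
By $(\ref{seesaw})$, the space $\B_v$ for $\pi(1,1)$ contains $\sgn$ as well as the
trivial character of $H_v$. So the big theta lift of $\pi(1,1)$ to $H_K$ is
two dimensional, while the small one is a character. The two are identified in
\cite[\S6.3]{GS}, and as a result the map above is missing from
\cite[Theorem 8.4(2)(c)]{GS}. For reducible big theta lifts of tempered
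representations in general, see \cite{Ha}.
\end{Remark}

\subsection{A counterexample to (\ref{GS})}
Take
$$F=\Q,\quad D=M_2(\Q),\quad E=\Q(\sqrt{-1}),\quad K=\Q(\sqrt{23}),\quad\eta=1 .$$
The third quadratic subfield of $L$ is $E'=\Q(\sqrt{-23})$, of class number three.
Let $\beta$ be a non-trivial character of its class group, and put
$\chi=\beta\circ\Nm_{L/E'}$. This character has order three. Since $\beta$ is trivial
on $\A^\times$, the character $\chi$ is trivial on $\A_E^\times$ and
$\chi^\sigma=\chi^{-1}\ne\chi$. Thus $\pi=\pi(\chi)$ is cuspidal, and its central
character is trivial on $\A^\times$.

The primes $59=6^2+23$ and $167=12^2+23$ split into principal ideals in $E'$.
They are inert in $E$, and hence in $K$. So at these primes $E_v\simeq K_v$,
$\chi_v=1$ and $\pi_v=\pi(1,1)$.

Let $\Pi^+\in A_\Psi$ correspond to $\tau_v=1$ for all $v$. Let $\Pi^-$ be obtained
from it by taking $\tau_v=\sgn$ at $59$ and $167$. The number of signs is even in
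both cases, so both representations are automorphic, and $\Pi^-$ is cuspidal
(\cite{HPS}, \cite{S}, \cite{KRS}; see also \cite[\S11]{GS}).

If $\chi_v=\chi_v^\sigma$, then $\chi_v^2=\chi_v^3=1$ and so $\chi_v=1$. Hence $\Pi^+$
satisfies condition $(3)$ of Theorem \ref{main}, and
$\Hom_{G^0(\A)}(\Pi^+,\pi)\neq0$. Fixing vectors at $59$ and $167$, we get a non-zero
map between the components outside these two primes. Its tensor product with the two
maps of Proposition \ref{extra} shows that
$$\Hom_{G^0(\A)}(\Pi^-,\pi)\neq0 .$$
Also $E\not\simeq K$. But $\Pi^-$ violates condition $(3)$ at $59$, so the period
vanishes on $\Pi^-\boxtimes\ol\pi$.

\end{document}
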